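\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Int}{Int}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}

\title{Urysohn Width and Connected Sums in Intermediate Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berdnikov and Isley bounded the Urysohn $k$-width of the universal cover of an $n$-manifold $M$ in terms of that of a connected sum $M\#M'$, for $k=1$ and $k=n-1$. We find all $k$ for which their estimate holds: it does so exactly when $k=n-1$ or $\pi_{n-1}(S^k\vee S^k)=0$. The same condition decides whether the coefficient $2$ in their estimate without covers can be lowered for orientable manifolds. Under tangential hypotheses we obtain further cases, including $k=n-2$ for spin manifolds of dimension $n\geq5$. We also show that a connected sum lowers the macroscopic dimension of the universal cover by at most one, and give examples where it does.
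\end{abstract}

\section{Introduction}
Urysohn width measures how far a metric space is from having a given dimension. Much of the current interest in it comes from Gromov's work on systoles \cite{Gr83} and on positive scalar curvature \cite{Gr96}. In the second subject one often cuts a manifold into summands, and then needs to know whether a width bound survives the cut. We begin with the notation.

\begin{definition}
For a map $f:X\to P$ defined on a metric space, put $\W(f)=\sup_{p\in P}\diam f^{-1}(p)$. The \emph{Urysohn $k$-width} $\UW_k(X)$ is the infimum of $\W(f)$ over proper maps to simplicial complexes of dimension at most $k$. The \emph{macroscopic dimension} $\dim_{mc}(X)$ is the least $k$ with $\UW_k(X)<\infty$.
\end{definition}

Throughout, $n\geq 3$ and $1\leq k\leq n-1$, and $M$, $M'$ are connected complete Riemannian $n$-manifolds without boundary. A compact connected Riemannian $n$-manifold $A$ with connected boundary is embedded in both, preserving the Riemannian metric. We give
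$$M\#_AM'=(M\setminus\Int A)\cup_{\partial A}(M'\setminus\Int A)$$
its length metric, and call the sum \emph{ordinary} if $A$ is a ball. In every statement about universal covers, $A$ and $\partial A$ are assumed simply connected, and $C\geq1$ is any constant such that $d_{\widetilde M}\leq C\,d_{\widetilde{M\#_AM'}}$ on each copy of $\partial A$. Such a constant exists by compactness. We study the two inequalities
\begin{align}
\UW_k(M)&\leq \UW_k(M\#_AM')+\diam_M(A),\label{plain}\\
\UW_k(\widetilde M)&\leq C\UW_k(\widetilde{M\#_AM'})+2\diam_{\widetilde M}(A).\label{lifted}
\end{align}

Berdnikov and Isley (\cite{BI}, Theorems 2 and 3) proved both for $k=1$ and $k=n-1$. For \eqref{plain}, it suffices in the first case that $\partial A$ be simply connected, and in the second that $M$ and $M'$ be oriented. For all $k$ they proved \eqref{plain} with $2\UW_k(M\#_AM')$ on the right (\cite{BI}, Theorem 1). They give no bound of this kind for covers when $1<k<n-1$.

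Here we treat these intermediate $k$, and for ordinary sums we decide both inequalities for every pair $(n,k)$. Our first estimate needs no further hypotheses, but it costs a dimension.

\begin{thm}\label{cone}
For every $k$,
$$\UW_{k+1}(\widetilde M)\leq C\UW_k(\widetilde{M\#_AM'})+2\diam_{\widetilde M}(A).$$
\end{thm}

To avoid this loss we need a condition on the dimensions or on the tangent bundles.

\begin{definition}
A manifold is \emph{$m$-parallelizable} if its tangent bundle is stably trivial over the $m$-skeleton.
\end{definition}

For $m=1$ this means orientable, for $m=2$ and $m=3$ it means spin, and for $m=4$ it means string.

\begin{thm}\label{nocover}
Let $k\geq2$, and suppose that $H_i(A;\Z)=0$ for $0<i<n-k$. Then \eqref{plain} holds if either
\begin{itemize}
\item[a)] $\pi_{n-1}(S^k\vee S^k)=0$, or
\item[b)] $n<2k$ and at least one of $M$, $M'$ is $(n-k)$-parallelizable.
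\end{itemize}
\end{thm}

\begin{thm}\label{cover}
Let $k\geq2$, and suppose that $H_i(A;\Z)=0$ for $0<i<n-k$. Then \eqref{lifted} holds if either
\begin{itemize}
\item[a)] $\pi_{n-1}(S^k\vee S^k)=0$, or
\item[b)] $n<2k$ and both $\widetilde M$ and $\widetilde{M'}$ are $(n-k)$-parallelizable.
\end{itemize}
\end{thm}

For $k=n-1$, the hypotheses of Theorem~\ref{cover}b) are automatic, and we recover that case of \cite{BI}. For $k=n-2$ and $n\geq5$, the only additional hypothesis is that the universal covers be spin. This is the codimension in Gromov's conjecture on positive scalar curvature \cite{Gr96}, a proof of which has been announced in \cite{OAI}.

Condition a) places no restriction on $M$ and $M'$. When $n<2k$ it says that the stable stem $\pi^s_{n-k-1}$ vanishes. The stems $4$, $5$, $12$ and $61$ do vanish \cite{Toda,WX}, so both inequalities hold for all ordinary sums whenever
$$n-k\in\{5,\,6,\,13,\,62\}\qquad\text{and}\qquad n>2(n-k).$$
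By \cite{Hilton} and the tables in \cite{Toda}, condition a) also holds for some pairs with $n\geq2k$, such as $(n,k)=(21,8)$ and $(22,9)$. Our main result is that this condition is the exact answer.

\begin{thm}\label{class}
For a pair $(n,k)$, the following are equivalent:
\begin{itemize}
\item[(i)] $k=n-1$ or $\pi_{n-1}(S^k\vee S^k)=0$;
\item[(ii)] inequality \eqref{plain} holds for all ordinary sums of orientable $n$-manifolds;
\item[(iii)] inequality \eqref{lifted} holds for all ordinary sums of $n$-manifolds.
\end{itemize}
If (i) fails, then for every $\e>0$ there is an ordinary sum of closed simply connected $n$-manifolds with
$$\UW_k(M)\geq2,\qquad \UW_k(M\#_AM')\leq1+3\e,\qquad \diam_M(A)\leq\e,\qquad C=1.$$
\end{thm}

Thus, for ordinary sums of orientable manifolds, the best coefficient of $\UW_k(M\#_AM')$ in \eqref{plain} is $1$ when (i) holds and $2$ when it fails. For covers, even the finiteness of the width can be lost.

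\begin{thm}\label{drop}
Let $2\leq k\leq n-2$. There are a closed stably parallelizable $n$-manifold $M$, a closed simply connected $n$-manifold $M'$, and $A$ as above, such that
$$\dim_{mc}(\widetilde M)=k+1,\qquad \dim_{mc}(\widetilde{M\#_AM'})=k.$$
If the stabilization map $\pi_{n-1}(S^k)\to\pi^s_{n-k-1}$ is nonzero, the sum can be taken to be ordinary.
\end{thm}

So the index $k+1$ in Theorem~\ref{cone} is optimal for every intermediate $k$. Moreover, if $n<2k$ and $k\leq n-2$, then Theorems~\ref{cover} and~\ref{drop} show that the bound $\dim_{mc}\leq k$ passes from the universal cover of every ordinary sum to those of its summands if and only if $\pi^s_{n-k-1}=0$. We leave this qualitative question open for those pairs with $n\geq2k$ for which (i) fails and the stabilization map is zero.

Besides \cite{BI}, the closest earlier results concern macroscopic dimension in codimensions one and two. The qualitative form of \eqref{lifted} for ordinary sums and $k=n-1$ is in (\cite{DDJ}, Theorem 7.14). Bolotov \cite{Bol} found an inessential spin $4$-manifold whose universal cover has macroscopic dimension $3$. By a theorem of Daher and Dranishnikov \cite{DD}, adding $\mathbb{CP}^2$ lowers this dimension, and a theorem of Bolotov and Dranishnikov \cite{BD} has the same effect for $n\geq5$. The case $k=n-2$ of Theorem~\ref{drop} is therefore essentially contained in these papers. The use of stable homotopy to study the codimension two obstruction on spin manifolds goes back to \cite{Bol,BD10}.

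Section~\ref{cone_section} reduces all the estimates to an extension problem and proves Theorem~\ref{cone}. Sections~\ref{nocover_section} and~\ref{cover_section} solve that problem under the hypotheses of Theorems~\ref{nocover} and~\ref{cover}. Section~\ref{counter_section} contains the examples for Theorems~\ref{class} and~\ref{drop}.

\section{General Case: coning off $\partial A$}\label{cone_section}
We will use the following form of simplicial approximation; see (\cite{BB}, Lemma 3.9) and (\cite{BI}, Lemma 1). Surjectivity and local finiteness are obtained by replacing the target with the image.

\begin{lem}\label{simp}
Let $X$ be a triangulated proper metric space with $\UW_k(X)<w$. Then there is a proper map $f$ of $X$ onto a locally finite complex of dimension at most $k$, simplicial on a subdivision of $X$, with $\W(f)\leq w$.
\end{lem}

We also need the standard description of $\widetilde{M\#_AM'}$ as a tree of spaces; compare (\cite{BI}, Lemma 6). Since $A$ and $\partial A$ are simply connected, van Kampen's theorem shows that removing $\Int A$ does not change the fundamental group of $M$ or $M'$, and that the sum has fundamental group $\pi_1(M)*\pi_1(M')$. Let $\mathcal T$ be the Bass--Serre tree of this free product. Each vertex $v$ carries a copy $X_v$ of $\widetilde M$ or $\widetilde{M'}$, and the edges $e$ at $v$ correspond to the lifts $A_e\subset X_v$ of $A$. The cover is the union of the pieces $X_v\setminus\bigcup_e\Int A_e$, glued along the $\partial A_e$. These hypersurfaces form a locally finite family, and each of them separates.

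To handle both inequalities together, let $(N,Y)$ stand for either $(M,M\#_AM')$ or $(\widetilde M,\widetilde{M\#_AM'})$. Let $A_i$ be the copies of $A$ in $N$. We regard $N^\circ=N\setminus\bigcup_i\Int A_i$ as a subset of $Y$; in the second setting this amounts to choosing a vertex of $\mathcal T$. Triangulate $Y$ so that all copies of $\partial A$ are subcomplexes. We may assume that $\UW_k(Y)$ is finite. For any $w>\UW_k(Y)$, Lemma~\ref{simp} gives a proper simplicial map
$$f:Y\to P,\qquad \dim P\leq k,\qquad \W(f)\leq w.$$
Put $L_i=f(\partial A_i)$, a finite subcomplex of $P$. This notation stays in force through Section~\ref{cover_section}.

The next lemma is the gluing argument of (\cite{BI}, Lemmas 2 and 5), with arbitrary extensions in place of null-homotopies.

\begin{lem}\label{glue}
Let $l\geq k$. Suppose that each $f|_{\partial A_i}$ extends to a map $f_i:A_i\to Q_i$, where $Q_i\supset L_i$ is a finite complex of dimension at most $l$. Then $\UW_l(N)\leq w+\diam_N(A)$ in the first setting, and $\UW_l(N)\leq Cw+2\diam_N(A)$ in the second.
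\end{lem}

\begin{proof}
Form $Q$ by attaching each $Q_i$ to $P$ along $L_i$, with no other identifications. Define $F:N\to Q$ to be $f$ on $N^\circ$ and $f_i$ on $A_i$. Since $f$ is proper, the $L_i$ form a locally finite family. Hence $Q$ is locally finite and $F$ is proper.

A fiber over a point of $Q_i\setminus L_i$ lies in $A_i$. It remains to consider points $x,x'$ with $F(x)=F(x')=p\in P$. If $x\in N^\circ$, put $y=x$. If $x\in\Int A_i$, then $p\in L_i$, and we choose $y\in\partial A_i$ with $f(y)=p$. Define $y'$ in the same way. A shortest path $\gamma$ from $y$ to $y'$ in $Y$ has length at most $w$.

Consider the first setting. If $\gamma$ misses $\partial A$, then it joins $x$ to $x'$ inside $N^\circ$. Otherwise, the arc of $\gamma$ before its first point on $\partial A$ and the arc after its last such point lie in $N^\circ$. They show that $d_N(x,A)+d_N(x',A)\leq w$. In both cases $d_N(x,x')\leq w+\diam_N(A)$.

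In the second setting, follow $\gamma$ until it first meets some $\partial A_i$. Replace the arc from this point to the last point of $\gamma$ on the same $\partial A_i$ by a shortest path in $N$, which is at most $C$ times as long. Since $\partial A_i$ separates $Y$ and $y'\in N^\circ$, the path then continues in $N^\circ$, and we repeat. Only finitely many $\partial A_i$ meet $\gamma$, so the process ends and gives $d_N(y,y')\leq Cw$. Hence $d_N(x,x')\leq Cw+2\diam_N(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Let $Q_i$ be the cone over $L_i$. It has dimension at most $k+1$ and is contractible, so the extensions $f_i$ exist. Apply Lemma~\ref{glue} and let $w$ decrease to $\UW_k(Y)$.
\end{proof}

\section{``No Covers'' Case: extending over $A$}\label{nocover_section}
To keep the target $k$-dimensional, we cone off only the $(k-1)$-skeleton. Let $k\geq2$. For a finite complex $L$ of dimension at most $k$, put
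$$\widehat L=L\cup\operatorname{Cone}(L^{(k-1)}).$$
For a $k$-simplex $\sigma$ of any $k$-complex, let $c_\sigma$ be the map of that complex to $\sigma/\partial\sigma=S^k$ which sends the complement of the interior of $\sigma$ to the base point.

\begin{lem}\label{wedge}
The complex $\widehat L$ is $(k-1)$-connected. Moreover:
\begin{itemize}
\item[a)] If $\pi_{n-1}(S^k\vee S^k)=0$, then $\pi_{n-1}(\widehat L)=0$.
\item[b)] If $n<2k$, then every stably trivial map $S^{n-1}\to S^k$ is null-homotopic, and a map $\alpha:S^{n-1}\to\widehat L$ is null-homotopic as soon as $c_\sigma\alpha$ is null-homotopic for all $k$-simplices $\sigma$ of $L$.
\end{itemize}
\end{lem}

\begin{proof}
Collapsing the cone is a homotopy equivalence $\widehat L\to\bigvee_{\sigma\subset L}S^k$. By Hilton's theorem \cite{Hilton}, the group $\pi_{n-1}$ of a finite wedge of $k$-spheres is a direct sum of groups $\pi_{n-1}(S^{s(k-1)+1})$ with $s\geq1$, and every $s$ occurs already for a wedge of two spheres. This proves a).

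If $n-1\leq2k-2$, then $\pi_{n-1}(S^k)$ is stable by Freudenthal's theorem. Also, the product of the spheres is obtained from their wedge by attaching cells of dimension at least $2k$, so the inclusion of the wedge induces an isomorphism on $\pi_{n-1}$. This proves b).
\end{proof}

The homological hypothesis on $A$ lets us concentrate the extension problem in one ball.

\begin{lem}\label{ball}
Suppose that $A$ is orientable and $H_i(A;\Z)=0$ for $0<i<n-k$. Let $B\subset\Int A$ be a smooth closed $n$-ball. Then every map from $\partial A$ to a $(k-1)$-connected complex $Q$ extends over $A_0=A\setminus\Int B$.
\end{lem}

\begin{proof}
As $Q$ is simply connected, the obstructions lie in $H^{j+1}(A_0,\partial A;\pi_j(Q))$ with $j\geq k$. Lefschetz duality and excision identify this group with
$$H_{n-j-1}(A_0,\partial B;\pi_j(Q))\cong\widetilde H_{n-j-1}(A;\pi_j(Q)).$$
It vanishes by the universal coefficient theorem, because $A$ is connected and $n-j-1<n-k$.
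\end{proof}

For $k=n-1$, Berdnikov and Isley kill the remaining obstruction by pairing the endpoints of the arcs in a generic fiber (\cite{BI}, Lemma 4). For smaller $k$ we use the generic fiber as a framed null-bordism.

\begin{lem}\label{framed}
Let $X$ be an $(n-k)$-parallelizable $n$-manifold without boundary, and let $B\subset X$ be a smooth closed $n$-ball. Let $h:X\setminus\Int B\to S^k$ send the complement of a compact set to the base point. Then $h|_{\partial B}$ is stably trivial.
\end{lem}

\begin{proof}
After a compactly supported homotopy, $h$ is smooth. Choose a regular value of both $h$ and $h|_{\partial B}$, other than the base point. Its preimage is a compact normally framed $(n-k)$-manifold $G$ with $\partial G=G\cap\partial B$.

The set $G\cup B$ is homotopy equivalent to $G\cup\operatorname{Cone}(\partial G)$, a complex of dimension at most $n-k$. By cellular approximation, $TX$ is stably trivial over $G\cup B$. A stable trivialization, together with the normal framing, gives a stable framing of $G$.

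Since $B$ is contractible, the trivialization over $B$ is homotopic to the standard one, up to a reflection. Therefore $\partial G$ with its induced framing is, up to sign, the Pontryagin--Thom representative of the stable class of $h|_{\partial B}$. It is a framed boundary, so this class is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nocover}]
First note that $A$ is orientable. If $k\leq n-2$, this follows from $H_1(A;\Z)=0$. If $k=n-1$, then a) is impossible, and by b) the manifold $A$ lies in an orientable $n$-manifold.

Put $L=f(\partial A)$. Lemma~\ref{ball} extends $f|_{\partial A}$ to a map $g:A\setminus\Int B\to\widehat L$. We claim that $\alpha=g|_{\partial B}$ is null-homotopic. In case a) this is Lemma~\ref{wedge}a).

In case b), let $X$ be one of $M$, $M'$ that is $(n-k)$-parallelizable, and let $\sigma$ be a $k$-simplex of $L$. Define $h:X\setminus\Int B\to S^k$ as $c_\sigma f$ on $X\setminus\Int A$ and as $c_\sigma g$ on $A\setminus\Int B$. The two formulas agree on $\partial A$. Since $f^{-1}(\sigma)$ is compact, Lemma~\ref{framed} applies, and $c_\sigma\alpha$ is stably trivial. The claim now follows from Lemma~\ref{wedge}b).

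Thus $g$ extends over $A$. Apply Lemma~\ref{glue} with $l=k$ and let $w$ decrease to $\UW_k(Y)$.
\end{proof}

\section{Covers}\label{cover_section}
In the universal cover, a fiber may pass through many copies of $\partial A$, so it no longer gives a null-bordism inside a single summand. It does meet only finitely many of them, and we can remove the obstructions starting from the leaves of the tree.

\begin{lem}\label{tree}
Assume the hypotheses of Theorem~\ref{cover}b). For each edge $e$ of $\mathcal T$, let $B_e\subset\Int A_e$ be a smooth closed ball. Let
$$h:Y\cup\bigcup_e(A_e\setminus\Int B_e)\to S^k$$
send the complement of a compact set to the base point. Then every $h|_{\partial B_e}$ is null-homotopic.
\end{lem}

\begin{proof}
Let $E$ be the set of edges $e$ for which $h|_{\partial B_e}$ is essential. For all but finitely many $e$, the map $h$ sends $A_e\setminus\Int B_e$ to the base point. So $E$ is finite, and we can extend $h$ over all $B_e$ with $e\notin E$, using the constant extension for all but finitely many of them.

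If $E$ is nonempty, it spans a finite forest, so some vertex $v$ is incident to exactly one edge $e\in E$. The extended map is defined on all of $X_v\setminus\Int B_e$, and it sends the complement of a compact set to the base point. By Lemma~\ref{framed}, $h|_{\partial B_e}$ is stably trivial. By Lemma~\ref{wedge}b) it is null-homotopic, which contradicts $e\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Fix a copy $A_i\subset N$. It is simply connected, hence orientable, so Lemma~\ref{ball} extends $f|_{\partial A_i}$ to $g:A_i\setminus\Int B_i\to\widehat L_i$. As before, it is enough to show that $\alpha=g|_{\partial B_i}$ is null-homotopic, and in case a) this is Lemma~\ref{wedge}a).

In case b), fix a $k$-simplex $\sigma$ of $L_i$. Put $h=c_\sigma f$ on $Y$ and $h=c_\sigma g$ on $A_i\setminus\Int B_i$. Since $f^{-1}(\sigma)$ is compact, $h$ sends all but finitely many of the other $\partial A_e$ to the base point. For these $e$, extend $h$ over $A_e\setminus\Int B_e$ as a constant. For the remaining $e$, extend it by Lemma~\ref{ball} with $Q=S^k$. Lemma~\ref{tree} shows that $c_\sigma\alpha$ is null-homotopic. This holds for every $\sigma$, so $\alpha$ is null-homotopic by Lemma~\ref{wedge}b).

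We obtain extensions $A_i\to\widehat L_i$ for all $i$. Lemma~\ref{glue} with $l=k$ now gives \eqref{lifted}.
\end{proof}

\begin{rem}
Let $M$ be closed and orientable, $n\geq5$, and $\dim_{mc}(\widetilde{M\#_AM'})\leq n-2$. Then the bound $\dim_{mc}(\widetilde M)\leq n-2$ can fail only if $\widetilde M$ is spin and $\widetilde{M'}$ is not. Indeed, Theorem~\ref{cover} applies if both are spin. If $\widetilde M$ is not spin, Theorem~\ref{cone} gives $\dim_{mc}(\widetilde M)\leq n-1$, and for such $M$ this implies $\dim_{mc}(\widetilde M)\leq n-2$ by \cite{BD}.
\end{rem}

\section{Counterexamples}\label{counter_section}
Both families of examples rest on the same observation. For $2\leq k\leq n-2$, a map from $S^{n-1}$ to a wedge of $k$-spheres need not extend over the ball, but it always extends over some other manifold. An ordinary sum can replace the ball by that manifold.

\begin{lem}\label{bound}
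Let $2\leq k\leq n-2$, and let $R$ be a finite wedge of $k$-spheres. Every map $\alpha:S^{n-1}\to R$ extends to a map $\psi:V\to R$, where $V$ is a compact simply connected smooth $n$-manifold with $\partial V=S^{n-1}$.
\end{lem}

\begin{proof}
The oriented bordism group of $R$ splits as
$$\Omega^{SO}_{n-1}(R)\cong\Omega^{SO}_{n-1}\oplus\bigoplus\Omega^{SO}_{n-1-k}.$$
The components of a class are its domain and the preimages of one regular value in each sphere. For $\alpha$, these are stably parallelizable manifolds of positive dimension. Their Stiefel--Whitney and Pontryagin numbers vanish, so they are oriented boundaries \cite{Wall60}. Hence $\alpha$ extends over a compact oriented manifold $V$. Discard its closed components. Since $n\geq4$, surgeries on interior circles make $V$ simply connected, and the map extends across these surgeries because $\pi_1(R)=0$.
\end{proof}

The lower bounds will come from a version of Gromov's fiber contraction argument \cite{Gr83}.

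\begin{lem}\label{contract}
Let $X$ be a triangulated metric space whose simplices have diameter at most $\tau$, and let $g:X\to K$ be a simplicial surjection with $\W(g)\leq w$. Suppose that $p:X\to\R^m$ satisfies $|p(x)-p(y)|\leq\rho$ whenever $d(x,y)\leq w+\tau$. Then there is a map $u:K\to\R^m$, affine on simplices, with $|ug-p|\leq\rho$.
\end{lem}

\begin{proof}
For each vertex $v$ of $K$ choose $x_v\in g^{-1}(v)$, put $u(v)=p(x_v)$, and extend affinely. If $x$ lies in a simplex with vertices $y_j$, then $ug(x)$ is a convex combination of the points $p(x_{g(y_j)})$. Each of these is within $\rho$ of $p(x)$, because $d(x,x_{g(y_j)})\leq\tau+w$.
\end{proof}

\subsection{Constant 2 in Theorem~\ref{class}}\label{two}
Suppose that (i) fails. Since $\pi_{n-1}(S^1\vee S^1)=0$, we have $2\leq k\leq n-2$, and there is an essential map $\alpha:S^{n-1}\to S^k\vee S^k$. Take its extension $\psi:V\to S^k\vee S^k$ from Lemma~\ref{bound}, and put $\Sigma=\partial V$. Our model is the wide cone of (\cite{BI}, Section 5.1). We will build a closed manifold that looks metrically like such a cone, with a small ball at the apex.

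First we make the fibers of $\psi$ connected. Choose a point in each sphere other than the wedge point. After a homotopy, $\psi$ is independent of the collar coordinate near $\Sigma$, is smooth over a neighborhood of the two points, and has them as regular values. The preimage of two small disks around these points is a disjoint union of tubes $G_j\times D^k$, on which $\psi$ is the projection. Here each $G_j$ is compact and connected. Let $G_1,\dots,G_r$ be those that meet $\Sigma$.

Let $R\subset\R^{r(k+1)}$ be a wedge of $r$ round $k$-spheres, lying in mutually orthogonal subspaces and meeting at the origin. Choose smooth maps $c_j$ from $D^k$ onto the $j$-th sphere which vanish to infinite order on $\partial D^k$ and take the interior bijectively onto the complement of the origin. Define $\varphi:V\to R$ by $\varphi(x,z)=c_j(z)$ on $G_j\times D^k$ for $j\leq r$, and by $\varphi=0$ elsewhere. This map is smooth as a map to Euclidean space. Its restriction $\beta=\varphi|_\Sigma$ is essential, since composing it with the folding map $R\to S^k\vee S^k$ recovers $\alpha$ up to homotopy.

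The fibers of $\varphi$ are the manifolds $G_j\times\{z\}$ and the complement of the $r$ open tubes. The latter is a compact manifold with corners, and it is connected because the $G_j$ have codimension $k\geq2$. Every fiber meets $\Sigma$. Fix a Riemannian metric $g_0$ on $V$ that is a product near $\Sigma$. By compactness, the intrinsic $g_0$-diameters of the fibers are uniformly bounded.

Choose $\rho>0$ such that the closed $\rho$-neighborhood of $R$ retracts onto $R$, and give $V$ the metric
$$g_V=(2/\rho)^2\,\varphi^*g_{\mathrm{Eucl}}+\delta^2g_0.$$
It is a product near $\Sigma$, and it makes $\varphi$ a $(\rho/2)$-Lipschitz map. For small $\delta$, every fiber of $\varphi$ has diameter at most $\e$. Fix such a $\delta$, and let $g_\Sigma$ be the induced metric on $\Sigma$.

Next we construct two small fillings of $(\Sigma,g_\Sigma)$: a ball $A$ and a second copy $V'$ of $V$. Let $\kappa:V'\to A$ be a smooth map that is the identity on a collar $\Sigma\times[0,1)$ and sends the complement of the collar to the complement of the collar. Choose a metric $a$ on $A$ equal to $g_\Sigma+ds^2$ on the collar, and a metric $a'\geq\kappa^*a$ on $V'$ equal to $g_\Sigma+ds^2$ for $s\leq1/2$. Multiply both metrics by $\lambda^2$, where $\lambda=\lambda(s)\in[\theta,1]$ is smooth, equals $1$ near $s=0$, and equals $\theta$ for $s\geq\theta$ and off the collar. For small $\theta>0$, both $A$ and $V'$ now have diameter at most $\e$, and $\kappa$ is still $1$-Lipschitz.

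Finally, give $\Sigma\times[0,1]$ the product metric and set
$$M=V\cup_{\Sigma\times\{0\}}(\Sigma\times[0,1])\cup_{\Sigma\times\{1\}}A,\qquad M'=V'\cup_\Sigma A.$$
These are closed simply connected smooth Riemannian manifolds, and
$$M\#_AM'=V\cup(\Sigma\times[0,1])\cup V'.$$
Extended by the identity, $\kappa$ gives a $1$-Lipschitz map $M\#_AM'\to M$. So we may take $C=1$.

\begin{lem}\label{widths}
For these manifolds, $\UW_k(M\#_AM')\leq1+3\e$ and $\UW_k(M)\geq2$.
\end{lem}

\begin{proof}
Map $M\#_AM'$ to $R$ by $\varphi$ on $V$ and $V'$, and by $(y,t)\mapsto\beta(y)$ on the cylinder. Let $x_1,x_2$ lie in the fiber over a point $z$. Each $x_j$ is within $\e$ of a point $(y_j,t_j)$ of the cylinder with $\beta(y_j)=z$. The points $(y_1,0)$ and $(y_2,0)$ are within $\e$ of each other, as they lie in one fiber in $V$. So are $(y_1,1)$ and $(y_2,1)$, as they lie in $V'$. Hence
$$d(x_1,x_2)\leq3\e+\min(t_1+t_2,\;2-t_1-t_2)\leq1+3\e.$$

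Now suppose that $\UW_k(M)<w<2$. Triangulate $M$ with simplices of diameter at most $\tau<2-w$, so that $\Sigma=\Sigma\times\{0\}$ is a subcomplex. Take $g:M\to K$ from Lemma~\ref{simp}. A path of length less than $2$ with both ends on $\Sigma$ cannot reach $A$, and the map to $R$ defined above is $(\rho/2)$-Lipschitz along paths in $M\setminus A$. Therefore $|\beta(x)-\beta(y)|\leq\rho$ whenever $x,y\in\Sigma$ and $d_M(x,y)<2$.

Apply Lemma~\ref{contract} to $g|_\Sigma$ and $\beta$, using the distance $d_M$. We get a map $u$ on $g(\Sigma)$ with $|ug-\beta|\leq\rho$ on $\Sigma$. The straight-line homotopy from $ug|_\Sigma$ to $\beta$ stays in the $\rho$-neighborhood of $R$. Composing with the retraction gives a map $u':g(\Sigma)\to R$ with $u'g|_\Sigma\simeq\beta$. Since $R$ is $(k-1)$-connected and $\dim K\leq k$, the map $u'$ extends over $K$. Then $u'g|_\Sigma$ extends over the ball $(\Sigma\times[0,1])\cup A$, so $\beta$ is null-homotopic. This is a contradiction.
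\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Assume (i). For $k\geq2$, statements (ii) and (iii) follow from Theorems~\ref{nocover} and~\ref{cover}, using b) if $k=n-1$ and a) otherwise. For $k=1$ they are due to \cite{BI}; they also follow from Lemma~\ref{glue} with $Q_i=L_i$, since every map from $S^{n-1}$ to a graph is null-homotopic.

If (i) fails, the construction above and Lemma~\ref{widths} give the required examples. All the spaces involved are their own universal covers, so for $\e<1/5$ both \eqref{plain} and \eqref{lifted} are violated.
\end{proof}

\subsection{Loss of a dimension in Theorem~\ref{drop}}
Let $2\leq k\leq n-2$, and suppose that $\alpha:S^{n-1}\to S^k$ is stably nontrivial. We will map a closed $n$-manifold to a $(k+1)$-torus so that, over a small ball in the torus, the map is the cone over $\alpha$.

Let $T=\R^{k+1}/\Z^{k+1}$, let $\Delta\subset T$ be a small round ball centered at $0$, and put $T_0=T\setminus\Int\Delta$. Then $T_0$ is homotopy equivalent to a finite $k$-complex, and $\pi_1(T_0)=\Z^{k+1}$ because $k\geq2$. Let $\omega:S^k=\partial\Delta\to T_0$ be the inclusion.

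Under the Pontryagin--Thom isomorphism $\Omega^{fr}_*(T_0)\cong\pi^s_*\oplus\pi^s_*(T_0)$, a map from a sphere with its bounding framing corresponds to the stable class of that map in the second summand. The parallelization of $T$ gives a framing of $\partial\Delta$ that extends over both $\Delta$ and $T_0$. So $\omega$ is stably trivial, and hence so is $\omega\alpha$. It follows that $S^{n-1}$, with its bounding framing, is the boundary of a compact stably framed manifold $M_0$ with a map $p:M_0\to T_0$ extending $\omega\alpha$. Since $n\geq4$, framed surgeries on interior $0$-spheres and circles make $M_0$ connected and $p$ an isomorphism on $\pi_1$ (\cite{Wall}, Theorem 1.2).

Let $M=M_0\cup A$, where $A$ is an $n$-ball. The framing extends over $A$, so $M$ is stably parallelizable. Extend $p$ to a map $M\to T$ by the cone $A\to\Delta$ over $\alpha$. Take an extension $\psi:V\to S^k$ of $\alpha$ from Lemma~\ref{bound}, put $M'=V\cup A$, and give $M$ and $M'$ any Riemannian metrics that agree on $A$.

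The maps $p$ and $\omega\psi$ combine to a map $M\#_AM'=M_0\cup V\to T_0$ that is an isomorphism on $\pi_1$. So the sum admits such a map to a finite $k$-complex. Its lift to universal covers is equivariant for proper cocompact actions, and is therefore proper with uniformly bounded fibers. Thus
\begin{equation}\label{upper}
\UW_k(\widetilde{M\#_AM'})<\infty.
\end{equation}

\begin{lem}\label{infinite}
For this manifold $M$ we have $\UW_k(\widetilde M)=\infty$.
\end{lem}

\begin{proof}
Let $\tilde p:\widetilde M\to\R^{k+1}$ be a lift of $p$. Since $p$ is an isomorphism on $\pi_1$, the map $\tilde p$ is proper and has exactly one zero. This zero is the center of a lift $B$ of $A$, and $\tilde p/|\tilde p|=\alpha$ on $\partial B$.

Suppose that $\UW_k(\widetilde M)<w<\infty$. Start from a triangulation with simplices of diameter at most $1$, and take $g:\widetilde M\to K$ from Lemma~\ref{simp}. By cocompactness, $|\tilde p(x)-\tilde p(y)|$ is bounded over all pairs with $d(x,y)\leq w+1$. Lemma~\ref{contract} gives $u:K\to\R^{k+1}$ such that $ug-\tilde p$ is bounded. The image of $u$ is a countable union of convex sets of dimension at most $k$, so it misses some point $z$. Then $q=ug-z$ has no zeros, and $|q-\tilde p|\leq b$ for some $b$.

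Choose a compact connected smooth $n$-dimensional submanifold $Z\subset\widetilde M$ whose interior contains $B$ and the compact set $\{|\tilde p|\leq b\}$. Let $\chi:Z\to[0,1]$ be continuous, equal to $1$ on $\{|\tilde p|\leq b\}$ and to $0$ on $\partial Z$. The map
$$q'=\tilde p+\chi\,(q-\tilde p)$$
agrees with $\tilde p$ on $\partial Z$. It has no zeros on $Z$: it equals $q$ where $|\tilde p|\leq b$, and elsewhere $|q'-\tilde p|\leq b<|\tilde p|$.

The double $X$ of $Z$ is the boundary of $Z\times[0,1]$, so it is closed and stably parallelizable. Define $h:X\setminus\Int B\to S^k$ as $\tilde p/|\tilde p|$ on the first copy of $Z$ with $\Int B$ removed, and as $q'/|q'|$ on the second copy. By Lemma~\ref{framed}, the map $\alpha=h|_{\partial B}$ is stably trivial, contrary to its choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{drop}]
Suppose first that the stabilization map is nonzero, and use the construction above. By \eqref{upper}, Theorem~\ref{cone} and Lemma~\ref{infinite}, we have $\dim_{mc}(\widetilde M)=k+1$. Theorem~\ref{cone} applied to $k-1$ then shows that $\UW_{k-1}(\widetilde{M\#_AM'})=\infty$. Hence $\dim_{mc}(\widetilde{M\#_AM'})=k$.

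The nonzero elements $\eta\in\pi^s_1$ and $\eta^2\in\pi^s_2$ come from $\pi_3(S^2)$ and $\pi_4(S^2)$ \cite{Toda}. So the cases $n=k+2$ and $n=k+3$ are covered for every $k\geq2$. If $n\geq k+4$, take the example of dimension $k+2$ and multiply $M$, $M'$ and $A$ by $S^{n-k-2}$. This sphere is simply connected and stably parallelizable, so all the topological requirements are preserved. The sum is multiplied by the same sphere, and a compact factor does not change macroscopic dimension.
\end{proof}

\end{document}
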